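\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mY}{\mathcal{Y}}

\title[Uniqueness for Keller--Segel models via uniform balls]
{Uniqueness of stationary states for Keller--Segel type models via uniform balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For porous medium diffusion and a power-law attraction at least as singular as
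the Newtonian one, Calvez, Carrillo and Hoffmann proved that stationary states
minimise the free energy and are unique, in both the diffusion-dominated and the
fair-competition regimes. We give a short elementary proof. A symmetric
decreasing density is a stack of uniform balls, and the interaction energy of two
such balls is convex in the $k$-th powers of their radii, where $k$ is the degree
of the kernel. Together with Jensen's inequality, this yields the sharp
functional inequality and its equality cases. The argument uses no special
functions and covers all $-N<k<0$ in every dimension $N$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the equilibria of the aggregation-diffusion equation
\begin{equation}\label{eq:KS}
\partial_t\rho=\Delta\rho^m+\nabla\cdot(\rho\nabla S)+\mu\,\nabla\cdot(x\rho),
\qquad t>0,\quad x\in\R^N,
\end{equation}
where $m>1$ and
\[
S=W*\rho,\qquad W(x)=\frac{|x|^k}{k},\qquad -N<k<0 .
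\]
The parameter $\mu$ equals $0$ in original variables and $1$ in self-similar
variables. The associated free energy is $\mF=\mH+\mW+\mV$, with
\[
\mH[\rho]=\frac1{m-1}\int\rho^m\,dx,\qquad
\mW[\rho]=\frac12\int\rho\,(W*\rho)\,dx,\qquad
\mV[\rho]=\frac\mu2\int|x|^2\rho\,dx .
\]
The dilation $\rho\mapsto\lambda^{-N}\rho(\cdot/\lambda)$ multiplies these terms
by $\lambda^{N(1-m)}$, $\lambda^k$ and $\lambda^2$ respectively. The first two
exponents agree when $m$ equals
\[
m_c:=1-\frac kN .
\]
One speaks of \emph{fair competition} if $m=m_c$, and of the
\emph{diffusion-dominated regime} if $m>m_c$. In both cases the three exponents
are ordered:
\begin{equation}\label{eq:order}
N(1-m)\le k<2 .
\end{equation}

\subsection{Literature Review}
For the Newtonian kernel $k=2-N$, uniqueness of radial equilibria goes back to
Lieb and Yau \cite{LY}; see also \cite{KY,Yao}. Calvez, Carrillo and Hoffmann
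\cite{CCH} treated $-N<k\le2-N$ and all $m\ge m_c$, developing a method from
\cite{CC,CCH1D}. They transport a stationary state onto a competitor and bound
the energy of the latter from below. Their main estimate is a relative convexity
inequality for the hypergeometric function that describes the interaction of two
spheres. For $N\ge3$ it is proved by comparing power series, and it is the source
of the restriction $k\le2-N$.

Two other methods cover parts of this range. Chan, Gonz\'alez, Huang, Mainini and
Volzone \cite{CGHMV} obtain uniqueness for $\mu=0$, $k<2-N$ and $m\le2$,
including some $m<m_c$, from the monotonicity formula of Frank, Lenzmann and
Silvestre \cite{FLS}. Delgadino, Yan and Yao \cite{DYY} obtain it for $\mu=0$,
$m\ge2$ and general attractive kernels. They cut a density into horizontal
layers, label the layers by mass, and interpolate their heights linearly. Along
this curve $\mW$ is convex, but $\mH$ is convex only if $m\ge2$. Deng \cite{Deng}
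has recently used the same curve to prove stability estimates for $m\ge2$.

Our proof takes the layer coordinates from \cite{DYY}. From \cite{CC,CCH} it
takes the plan of combining a tangent bound, Jensen's inequality and the
stationary equation. The new ingredient is Proposition~\ref{prop:balls}, which
shows that the $k$-th power of the radius of a layer is the right variable for
all $m\ge m_c$.

\subsection{Main Results}
We use the notion of equilibrium of \cite{CCH}. Note that $W*\rho$ is continuous
and vanishes at infinity whenever $\rho\in L^1\cap L^\infty$.

\begin{definition}\label{def:ss}
A \emph{stationary state} of \eqref{eq:KS} is a non-negative function
$\bar\rho\in L^1\cap L^\infty(\R^N)$ of positive mass such that
$\bar\rho^m\in H^1_{loc}$, the potential $\bar S=W*\bar\rho$ has weak gradient in
$L^1_{loc}$, and
\[
\nabla\bar\rho^m=-\bar\rho\,\nabla V,\qquad V:=\bar S+\frac\mu2|x|^2 .
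\]
\end{definition}

For $k\le1-N$, the gradient $\nabla\bar S$ is written in \cite{CCH} as a
principal value.\footnote{The integral of
$\nabla W(z)(\bar\rho(x-z)-\bar\rho(x))$ over $\varepsilon<|z|<1/\varepsilon$ is
the gradient of $W^\varepsilon*\bar\rho$, where $W^\varepsilon$ is $W$ continued
by constants outside this annulus. Since $W^\varepsilon*\bar\rho\to\bar S$
uniformly, these integrals converge to $\nabla\bar S$ as distributions. A bounded
symmetric decreasing $\bar\rho$ has locally bounded variation, and in that case
they also converge almost everywhere and in $L^1_{loc}$.}
Let $\mY_M^*$ be the set of non-negative, symmetric decreasing (that is, radial
and non-increasing) functions $\rho\in L^1\cap L^m(\R^N)$ with mass $M>0$ and
$\mV[\rho]<\infty$.

\begin{theorem}[Sharp Functional Inequality]\label{thm:ineq}
Let $N\ge1$, $-N<k<0$, $m\ge m_c$ and $\mu\in\{0,1\}$. Every stationary state
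$\bar\rho\in\mY_M^*$ satisfies
\[
\mF[\rho]\ge\mF[\bar\rho]\qquad\text{for all }\rho\in\mY_M^* .
\]
If $m=m_c$ and $\mu=0$, equality holds exactly for the dilations of $\bar\rho$.
Otherwise it holds only for $\rho=\bar\rho$.
\end{theorem}

\begin{theorem}[Uniqueness]\label{thm:uniq}
Let $N\ge1$, $-N<k<0$ and $M>0$.
\begin{enumerate}
\item[(i)] For $m>m_c$ and $\mu=0$, at most one stationary state has mass $M$ and
a prescribed centre of mass. Once centred, it is the only minimiser of $\mF$ in
$\mY_M^*$.
\item[(ii)] For $m\ge m_c$ and $\mu=1$, at most one stationary state has mass $M$
and centre of mass zero. It is the only minimiser of $\mF$ in $\mY_M^*$.
\item[(iii)] For $m=m_c$ and $\mu=0$, at most one stationary state has mass $M$,
up to translations and dilations. Once it is centred, its dilations are exactly
the minimisers of $\mF$ in $\mY_M^*$.
\end{enumerate}
\end{theorem}

These statements contain the two main theorems of \cite{CCH}; for the formal
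endpoint $N=2$, $k=0$, see Remark~\ref{rem:log}. The range $2-N<k<0$ with $m<2$
appears to be new. We do not use any existence result. Stationary states are
known to exist in case (ii) with $m=m_c$ for masses below a critical mass $M_c$,
and in case (iii) for $M=M_c$ \cite{CCH17}. In case (i) they exist if $k\ge1-N$,
or if $k<1-N$ and $m<\frac{2-k-N}{1-k-N}$ \cite{CHMV}.

As in \cite{CCH}, the passage from Theorem~\ref{thm:ineq} to
Theorem~\ref{thm:uniq} relies on the symmetry theorem of \cite{CHVY,CHMV}.

\begin{proposition}[Radial symmetry]\label{prop:sym}
Let $-N<k<0$, $m>1$ and $\mu\in\{0,1\}$. Every stationary state is a translate of
a symmetric decreasing function.
\end{proposition}

This fact is quoted without proof in \cite{CCH}. The published statements have
somewhat narrower hypotheses: \cite{CHVY} assumes $k\ge2-N$, while \cite{CHMV}
assumes $\mu=0$, $m>m_c$ and, if $k\le1-N$, a H\"older condition on $\bar\rho$.
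We therefore include a proof in an appendix. It plays no part in
Theorem~\ref{thm:ineq}.

\subsection{Strategy of Proof}
We write a density as a superposition of uniform balls with radii $R(s)$,
$0<s<M$, and take $R^k$ as the unknown.
\begin{itemize}
\item The interaction energy lies above its tangent in this variable. The reason
is that the attraction inside a uniform ball of fixed mass weakens as the ball
expands.
\item The other two terms lie above their tangents by Jensen's inequality and
\eqref{eq:order}.
\item At a stationary state the three slopes add up to zero.
\end{itemize}
The potential of a ball, unlike that of a sphere, is continuous for every $k>-N$.
Hence no singular integrals appear, and no value of $k$ or $N$ needs separate
treatment.

\subsection{Outline}
Section~\ref{sec:balls} proves the convexity property of two balls, and
Section~\ref{sec:ineq} deduces both theorems. Appendix~\ref{sec:sym} contains the
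proof of Proposition~\ref{prop:sym}.

\section{Potentials of uniform balls}\label{sec:balls}

Let $B_a$ be the ball of radius $a$ centred at the origin, and let
$u_a=\mathbf 1_{B_a}/|B_a|$. For a continuous radial function $f$, denote by
$\langle f\rangle_a$ its mean over $B_a$ and by $f(a)$ its value on
$\partial B_a$. Polar coordinates show that $\langle f\rangle_a$ is a $C^1$
function of $a>0$, with
\begin{equation}\label{eq:D}
D_af:=a\frac{d}{da}\langle f\rangle_a=N\big(f(a)-\langle f\rangle_a\big).
\end{equation}
If $f$ is $C^1$ near $\overline{B_a}$, rescaling to the unit ball also gives
$D_af=\langle x\cdot\nabla f\rangle_a$.

The potential $U_b=W*u_b$ is continuous and radial. Set
\[
E(a,b):=\iint W(x-y)u_a(x)u_b(y)\,dxdy=\langle U_b\rangle_a,
\qquad P(a,b):=a\,\partial_aE(a,b)=D_aU_b .
\]
The function $E$ is negative and symmetric. Since
$E(a,b)=b^k\langle U_1\rangle_{a/b}$, it is homogeneous of degree $k$ and of
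class $C^1$ on $(0,\infty)^2$. Finally, for $\lambda>0$ put
\[
\ell_q(\lambda):=\int_1^\lambda r^{q-1}\,dr=\frac{\lambda^q-1}{q}.
\]
This quantity is strictly increasing in $q$, unless $\lambda=1$. The goal of this
section is the following result.

\begin{proposition}\label{prop:balls}
The energy $E(a,b)$ is a convex function of $(a^k,b^k)$. Moreover $P\ge0$, and
for all $a,b,\lambda,\kappa>0$,
\begin{equation}\label{eq:tangent}
E(\lambda a,\kappa b)-E(a,b)\ge\ell_k(\lambda)P(a,b)+\ell_k(\kappa)P(b,a),
\end{equation}
with equality if $\lambda=\kappa$.
\end{proposition}

Only one computation with the kernel is needed.

\begin{lemma}\label{lem:force}
For each $a>0$, the function $b\mapsto P(a,b)$ is non-increasing on $(a,\infty)$.
\end{lemma}

\begin{proof}
Let $|x|<b$, and let $d\omega$ be the uniform probability measure on $\Sph$.
Placing the derivative on $u_b$ shows that $U_b$ is smooth in $B_b$, with
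$\nabla U_b(x)=-\frac Nb\int W(x-b\omega)\,\omega\,d\omega$. We symmetrise under
$\omega\mapsto-\omega$ and apply the fundamental theorem of calculus:
\begin{align*}
x\cdot\nabla U_b(x)
&=\frac N{2b}\int_{\Sph}(x\cdot\omega)\big[W(x+b\omega)-W(x-b\omega)\big]\,d\omega\\
&=\frac N2\int_{\Sph}\int_{-1}^1(x\cdot\omega)^2
\big(|x|^2+b^2+2\tau b\,x\cdot\omega\big)^{\frac k2-1}\,d\tau\,d\omega .
\end{align*}
The last bracket increases with $b$ because $b>|x|$, and its exponent is
negative. Hence $P(a,b)=\langle x\cdot\nabla U_b\rangle_a$ is non-increasing in
$b>a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:balls}]
The function $K(\alpha,\beta):=E(\alpha^{1/k},\beta^{1/k})$ is $C^1$, symmetric
and homogeneous of degree one. It satisfies $a^k\partial_1K(a^k,b^k)=P(a,b)/k$.
As $\partial_1K$ is homogeneous of degree zero,
\[
\partial_1K(\alpha,1)=\partial_1K(1,1/\alpha)=\frac1k\,P(1,\alpha^{-1/k}).
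\]
Since $k<0$, Lemma~\ref{lem:force} shows that this is non-decreasing for
$\alpha>1$. Thus $K(\cdot,1)$ is convex on $(1,\infty)$, and so
$K(\alpha,\beta)=\beta K(\alpha/\beta,1)$ is convex on $\{\alpha\ge\beta\}$. By
symmetry it is convex on $\{\alpha\le\beta\}$. Along a segment that crosses the
diagonal, the derivative of $K$ is continuous, and non-decreasing on either side.
Therefore $K$ is convex on $(0,\infty)^2$.

Inequality \eqref{eq:tangent} says that $K$ lies above its tangent plane at
$(a^k,b^k)$. It is an equality for $\lambda=\kappa$, because $K$ is linear on
rays. Finally, a negative convex function on $(0,\infty)$ is non-increasing, so
$\partial_1K\le0$ and $P\ge0$.
\end{proof}

\section{Functional Inequality}\label{sec:ineq}

We first recall the layer coordinates of \cite[Section~2]{DYY}. For
$\rho\in\mY_M^*$, the mass lying below height $h$ is
\[
s=\int\min(\rho,h)\,dx=\int_0^h|\{\rho>y\}|\,dy .
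\]
This defines an increasing, locally bi-Lipschitz bijection from
$(0,\|\rho\|_\infty)$ onto $(0,M)$, also when $\rho$ is unbounded. Let $h(s)$ be
its inverse, and let $R(s)\in(0,\infty)$ be the radius of the ball
$\{\rho>h(s)\}$. Then $ds=|B_{R(s)}|\,dh$. This change of variables and the
layer-cake formula give
\begin{equation}\label{eq:layers}
h(t)=\int_0^t\frac{ds}{|B_{R(s)}|},\qquad
\rho=\int_0^Mu_{R(s)}\,ds,\qquad
\int\Phi(\rho)\,dx=\int_0^M\Phi'(h(t))\,dt ,
\end{equation}
for any non-decreasing, locally absolutely continuous $\Phi$ on $[0,\infty)$ with
$\Phi(0)=0$. With $c_N:=\langle|x|^2\rangle_1=N/(N+2)$, Tonelli's theorem yields
\begin{equation}\label{eq:energy}
\begin{gathered}
\mH[\rho]=\frac m{m-1}\int_0^Mh(t)^{m-1}\,dt,\qquad
\mV[\rho]=\frac{\mu c_N}2\int_0^MR(s)^2\,ds,\\
\mW[\rho]=\frac12\int_0^M\!\!\int_0^ME(R(s),R(t))\,ds\,dt .
\end{gathered}
\end{equation}
We write $\bar h$ and $\bar R$ for the functions associated with $\bar\rho$.

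\begin{lemma}[Balance of forces on a layer]\label{lem:balance}
Let $\bar\rho$ be a symmetric decreasing stationary state of mass $M$. Then, for
every $s\in(0,M)$,
\begin{equation}\label{eq:balance}
A(s):=\frac{Nm}{|B_{\bar R(s)}|}\int_s^M\bar h(t)^{m-2}\,dt
=\int_0^MP(\bar R(s),\bar R(t))\,dt+\mu c_N\bar R(s)^2 .
\end{equation}
Moreover, $A$ is integrable on $(0,M)$.
\end{lemma}

\begin{proof}
Put $a=\bar R(s)$. The radial function $\bar\rho^m\in H^1_{loc}$ is continuous
away from the origin, so $\bar\rho(a)=\bar h(s)$. On $B_a$ we have
$\bar\rho\ge\bar h(s)>0$, and we may divide the stationary equation by
$\bar\rho$. As $s$ is arbitrary, the chain rule shows that
\begin{equation}\label{eq:EL}
\frac m{m-1}\bar\rho^{m-1}+V\quad\text{is constant on }\{\bar\rho>0\}.
\end{equation}
By \eqref{eq:D}, and by \eqref{eq:layers} with
$\Phi(y)=(y^{m-1}-\bar h(s)^{m-1})_+$, it follows that
\[
D_aV=\frac{Nm}{(m-1)|B_a|}\int_{B_a}\big(\bar\rho^{m-1}-\bar h(s)^{m-1}\big)\,dx=A(s).
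\]
On the other hand, $V=\int_0^MU_{\bar R(t)}\,dt+\frac\mu2|x|^2$ at every point.
The integrand has one sign and $\bar S$ is bounded. We may therefore insert this
formula in the last expression of \eqref{eq:D} and exchange the integrals, which
gives the right-hand side of \eqref{eq:balance}. Finally, Tonelli's theorem and
\eqref{eq:layers} give
$\int_0^MA=Nm\int_0^M\bar h^{m-1}=N\int\bar\rho^m\,dx<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
Given $\rho\in\mY_M^*$, set
\[
\lambda(s):=\frac{R(s)}{\bar R(s)},\qquad
\zeta(s):=\ell_k(\lambda(s))<\frac1{|k|}.
\]

\noindent\textbf{Step 1 (Diffusion term)}:
Fix $t\in(0,M)$. By \eqref{eq:layers}, the measure
$d\nu_t(s)=ds/(\bar h(t)|B_{\bar R(s)}|)$ is a probability measure on $(0,t)$,
and
\[
\int\lambda^{-N}\,d\nu_t=\frac{h(t)}{\bar h(t)}=:\Lambda(t)^{-N}.
\]
Since $-N<k<0$, the quantity $\ell_k(\lambda)$ is a strictly convex function of
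$\lambda^{-N}$. Jensen's inequality and \eqref{eq:order} give
\begin{equation}\label{eq:Jensen}
\int\zeta\,d\nu_t\ \ge\ \ell_k(\Lambda(t))\ \ge\ \ell_{N(1-m)}(\Lambda(t))
=\frac{\bar h(t)^{m-1}-h(t)^{m-1}}{N(m-1)\,\bar h(t)^{m-1}} .
\end{equation}
Multiply by $Nm\,\bar h(t)^{m-1}$ and integrate in $t$. The order of integration
can be exchanged because $\zeta$ is bounded above and $A$ is integrable. By
\eqref{eq:energy}, the result is
\begin{equation}\label{eq:H}
\int_0^M\zeta A\,ds\ \ge\ \mH[\bar\rho]-\mH[\rho].
\end{equation}
In particular, $\zeta A$ is integrable.

\medskip
\noindent\textbf{Step 2 (Interaction and confinement terms)}:
Both terms on the right of \eqref{eq:balance} are non-negative, and so is $P$.
The integrals below therefore converge absolutely. From \eqref{eq:energy},
Proposition~\ref{prop:balls} and $\ell_2\ge\ell_k$, we obtain
\begin{align}
\mW[\rho]-\mW[\bar\rho]&\ge\int_0^M\zeta(s)\int_0^MP(\bar R(s),\bar R(t))\,dt\,ds,
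\label{eq:W}\\
\mV[\rho]-\mV[\bar\rho]&=\mu c_N\int_0^M\ell_2(\lambda)\bar R^2\,ds
\ \ge\ \mu c_N\int_0^M\zeta\bar R^2\,ds .\label{eq:V}
\end{align}
By \eqref{eq:balance}, the right-hand sides add up to $\int_0^M\zeta A\,ds$.
Together with \eqref{eq:H}, this proves $\mF[\rho]\ge\mF[\bar\rho]$.

\medskip
\noindent\textbf{Step 3 (Equality cases)}:
Suppose that $\mF[\rho]=\mF[\bar\rho]$. Then equality holds in \eqref{eq:V}, and
throughout \eqref{eq:Jensen} for almost every $t$. Equality in Jensen's
inequality makes $\lambda$ almost everywhere constant on $(0,t)$, and hence on
$(0,M)$. By \eqref{eq:layers}, $\rho=\lambda^{-N}\bar\rho(\cdot/\lambda)$ and
$\Lambda=\lambda$. If $m>m_c$, the second inequality in \eqref{eq:Jensen} is
strict unless $\lambda=1$. If $\mu=1$, the same is true of \eqref{eq:V}.
Conversely, if $m=m_c$, $\mu=0$ and $\lambda$ is constant, then
\eqref{eq:Jensen}--\eqref{eq:V} are all equalities.
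\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
Let $\bar\rho$ be a stationary state of mass $M$. By Proposition~\ref{prop:sym}
we may take it to be symmetric decreasing. Indeed, in cases (i) and (iii) the
equation is translation invariant, and in case (ii) the centre is the origin by
assumption.

As in \cite{CHMV}, $\bar\rho$ has compact support. Otherwise \eqref{eq:EL} would
hold on all of $\R^N$, and letting $|x|\to\infty$ would show that $\mu=0$ and
that the constant is zero. Then
$\bar\rho^{m-1}=\frac{m-1}m|\bar S|\ge c(1+|x|)^k$ for some $c>0$. This
contradicts $\bar\rho\in L^1$, since $k/(m-1)\ge-N$.

Thus $\bar\rho\in\mY_M^*$ and its centre of mass is zero. By
Theorem~\ref{thm:ineq}, it is a minimiser, and every minimiser equals $\bar\rho$,
or a dilation of $\bar\rho$ in case (iii). This applies in particular to any
other centred stationary state of mass $M$.
\end{proof}

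\begin{remark}\label{rem:log}
The kernel in \cite{CCH} is defined only for $k<0$, but the range $k\le2-N$
formally includes $N=2$, $k=0$. Theorem~\ref{thm:ineq} also holds for
$W=\log|x|$ and $m>1$, with $\ell_0=\log$ in the proof. Indeed,
\eqref{eq:tangent} and $P\ge0$ pass to the limit $k\to0$, because $U_b-1/k$
converges locally uniformly to $\log|\cdot|*u_b$. Finiteness of $\bar S$ means
that $\int\log(1+|x|)\bar\rho\,dx<\infty$, so $\mF[\bar\rho]$ is finite and
Lemma~\ref{lem:balance} still holds. Step~1, run with a negative exponent $q$
close to zero in place of $k$, shows that $\ell_q(\lambda)A$ is integrable. Since
$\zeta\ge\ell_q(\lambda)$, there are two possibilities. Either $\zeta A$ is
integrable and the proof is unchanged, or $\int\zeta A=+\infty$ and Step~2 gives
$\mF[\rho]=+\infty$.
\end{remark}

\appendix
\section{Proof of Proposition~\ref{prop:sym}}\label{sec:sym}

The idea comes from the continuous Steiner symmetrisation argument of
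\cite{CHVY}: slide each segment of each superlevel set towards a hyperplane. We
only test the equation against the initial velocity of such a motion.

Let $\rho$ be a stationary state, $S=W*\rho$ and $V=S+\frac\mu2|x|^2$. Take an
arbitrary direction as the first axis, and write $x=(x_1,x')$. Let
$\chi(x)=(1-|x|/L)_+$. Constants $C$ do not depend on $L$, nor on the parameter
$\delta$ below.

\medskip
\noindent\textbf{Step 1 (Testing the equation)}:
On almost every line parallel to the axis, $\rho$ is integrable, and $\rho^m$ and
$V$ are locally absolutely continuous. On such a line each set $\{\rho>h\}$,
$h>0$, is a disjoint union of bounded open segments $I$. Let $\nu$ be the measure
on these segments given by $dx'dh$ and counting, so that
$\int f\rho\,dx=\int(\int_If)\,d\nu(I)$. Let $c_I$ be the first coordinate of the
midpoint of $I$, and let $\phi_I=\arctan c_I$. Define a function $v$, with
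$|v|\le2\rho$, by
\[
\int fv\,dx=\int\phi_I\Big(\int_If\Big)\,d\nu(I).
\]
On $I$, the function $p=\frac m{m-1}(\rho^{m-1}-h^{m-1})$ lies between $0$ and
$C$, vanishes at both ends, and satisfies $\partial_1p=-\partial_1V$. Hence
$|\int_I\chi\,\partial_1V|=|\int_Ip\,\partial_1\chi|\le C|I|/L$. Also
$\phi_I\int_I\chi x_1\ge0$, since $\chi$ is non-negative and even in $x_1$.
Therefore
\begin{equation}\label{eq:test}
\int\chi v\,\partial_1S\,dx\le\frac CL .
\end{equation}

\noindent\textbf{Step 2 (Pairs of segments)}:
Let $W_\delta=W*\eta_\delta$, where $\eta_\delta$ is a standard symmetric
decreasing mollifier. Then $W_\delta$ is radially non-decreasing, its gradient is
bounded, and by scaling $|\nabla W_\delta(x)|\le C|x|^{k-1}$. Put
\[
F(I,J)=\int_{x\in I}\int_{y\in J}\chi(x)\,\partial_1W_\delta(x-y),\qquad
G(I,J)=\int_{x\in I}\int_{y\in J}|x-y|^k .
\]
We have $\iint G\,d\nu d\nu=2k\mW[\rho]<\infty$. Since $\partial_1W_\delta$ is
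odd and $\chi$ is $1/L$-Lipschitz, $|F(I,J)+F(J,I)|\le CG(I,J)/L$. Symmetrising
in $(I,J)$ gives
\begin{equation}\label{eq:pairs}
\int\chi v\,(\eta_\delta*\partial_1S)\,dx=\iint\phi_IF(I,J)\,d\nu d\nu
\ge\iint_{c_I>c_J}(\phi_I-\phi_J)F(I,J)\,d\nu d\nu-\frac CL .
\end{equation}

Let $I$ and $J$ lie over $x'$ and $y'$, with $c_I>c_J$, and regard them as
intervals of $\R$. Then
\[
F(I,J)=\int_0^\infty\partial_1W_\delta(z,x'-y')
\Big[\int_{I\cap(J+z)}\chi(\cdot,x')-\int_{I\cap(J-z)}\chi(\cdot,x')\Big]\,dz .
\]
The midpoint of $J+z$ is closer to $c_I$ than that of $J-z$, so $I\cap(J-z)$ is
no longer than $I\cap(J+z)$. If the former is non-empty, a translation by at most
$2z$ aligns their left endpoints. Let $T_z$ be the part of $I\cap(J+z)$ that is
left uncovered. The bracket is then at least
$\int_{T_z}\chi-\frac{2z}L|I\cap(J-z)|$, and so
\begin{equation}\label{eq:F}
F(I,J)\ge\int_0^\infty\partial_1W_\delta(z,x'-y')
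\Big(\int_{T_z}\chi\Big)\,dz-\frac CL\,G(I,J).
\end{equation}

\noindent\textbf{Step 3 (Conclusion)}:
Insert \eqref{eq:F} in \eqref{eq:pairs}, and let $\delta\to0$ and then
$L\to\infty$. As $\eta_\delta*\partial_1S\to\partial_1S$ in $L^1_{loc}$, Fatou's
lemma and \eqref{eq:test} give
\[
\iint_{c_I>c_J}(\phi_I-\phi_J)\int_0^\infty\partial_1W(z,x'-y')\,|T_z|\,dz
\,d\nu d\nu\le0 .
\]
The inner integral is positive, because $|T_z|>0$ for $z$ slightly below
$c_I-c_J+\frac12(|I|+|J|)$. Hence $c_I$ is constant $\nu$-almost everywhere. In
other words, in every direction $\rho$ is symmetric about some hyperplane and
non-increasing away from it.

Translate $\rho$ so that the coordinate hyperplanes are among these. Then $\rho$
is even. If one of the hyperplanes missed the origin, $\rho$ would be symmetric
about two parallel hyperplanes and hence periodic, which is impossible for a
non-zero integrable function. Thus they all pass through the origin, and $\rho$
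is symmetric decreasing. \qed

\end{document}
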